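\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\WF}{\mathit{WFWI}}
\newcommand{\BF}{\mathit{BFWI}}
\title{How Firm Is the Link?\\ Uniqueness, Multiplicity and Sharp Thresholds\\ in a Sorting Model of Wage Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{GZ} show that overall wage inequality and its between-firm share move together in a sorting model with hierarchical firms. Their result needs a bound on skill dispersion and covers only the equilibrium with normally distributed jobs, which they conjecture to be the only equilibrium. We prove that, for all parameter values, any equilibrium with a finite mean wage is normal, is the only equilibrium, and displays the co-movement. The unrestricted conjecture is false: an explicit open set of economies has a continuum of non-normal equilibria. We also find the exact set of parameters at which the co-movement fails in the normal equilibrium. Co-movement is guaranteed if the within-firm variance of log wages in that equilibrium is at most $1/2$, and uniqueness is guaranteed if the overall variance is at most $1/2$. Both thresholds are optimal.
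\end{abstract}

\section{Introduction}

In many rich countries, wage inequality has grown mainly through widening pay gaps between employers \citep{Song,TD}. \citet{GZ}, henceforth GZ, explain this pattern with a competitive model in which firms choose their size and fill a hierarchy of tasks. Their main result is a \emph{firm link}: a change in any one of four primitives moves overall wage inequality and its between-firm share in the same direction.

That result has two limitations. First, it assumes that the standard deviation of skill is below $0.99$. Above $1$, GZ show that both outcomes are non-monotone, but do not determine when they move together. Second, GZ solve the model by guessing that jobs are normally distributed. They leave open whether other equilibria exist, and conjecture that none do. Until this is settled, the link is a property of one selected equilibrium.

In this paper we address both limitations. We impose no symmetry, smoothness or growth condition on equilibria, and obtain three sets of results.

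First, the link needs neither the bound on skill dispersion nor the guess, as long as the wage bill is finite. Any equilibrium with a finite mean wage is the normal one, no other equilibrium exists alongside it, and the link holds in it.

Second, the conjecture is false as stated. Uniqueness is governed, up to a universal constant factor, by one explicit index $\chi$. The equilibrium is unique if $\chi\le 2/5$, and there is a continuum of equilibria if $\chi\ge3\pi$. Among equilibria whose job distribution has the same logarithmic tails as the normal one, we find the exact value of $\chi$ at which uniqueness is lost. Multiplicity occurs even within the parameter range of GZ's result, although only where the mean wage is infinite.

Third, we sign the comparative statics of the normal equilibrium over the whole parameter space. The link fails exactly when a certain elasticity lies in an explicit interval. It follows that given values of within- and between-firm inequality guarantee the link if and only if the former is at most $1/2$. They guarantee uniqueness if and only if their sum is at most $1/2$.

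The intuition for the results on uniqueness is as follows. The supply of jobs of quality $h$ depends on the size of the firms that offer them. Those firms earn most of their surplus in other jobs, of quality close to $\kappa h$ for a constant $\kappa$. If $\kappa\le1$, extreme jobs are priced by reference to less extreme ones, and the economy is pinned down from the centre outwards. If $\kappa>1$, each job is priced by reference to a more extreme one. This chain has no last element, and if firm size is responsive enough it supports self-fulfilling waves in the supply of jobs.

Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} states the model. Section~\ref{sec:solve} studies the set of equilibria, Section~\ref{sec:ineq} turns to inequality, and Section~\ref{sec:conc} says what remains open. Proofs are in Appendix~\ref{app}.

\section{Related Literature}\label{sec:lit}

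\paragraph{Theoretical Sorting Models}
The model, its normal equilibrium and the formulas for inequality in that equilibrium are due to GZ, who build on \citet{Sattinger}, \citet{CL} and \citet{EK}. \citet{GT} solve a related model with exponential types, also by conjecturing and verifying a parametric job distribution. When utility is quasi-linear, equilibria solve a planner's problem and can be studied by convex duality; see \citet{GOZ} and, for many-to-one matching on compact type spaces, \citet{KW}. Duality also certifies Gaussian solutions of transport problems with adjustable marginals \citep{YZ}. These results do not cover the present model, where types are unbounded and the cost of delivering utility depends on effort and amenities.

\paragraph{Indeterminacy}
Our multiplicity result is a static relative of indeterminacy in overlapping generations economies. The idea of detecting indeterminacy by counting characteristic roots comes from that literature \citep{KL,HA}. We use the linear theory of delay equations in \citet{HVL} and \citet{MP}.

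\paragraph{Sign Changes}
Our uniqueness proof starts from the classical fact that Gaussian smoothing creates no sign changes \citep{Karlin}. Following regions of constant sign along the heat flow is the method of \citet{Matano}, and counting sign changes around a feedback loop is familiar from \citet{MPS}. The additional difficulty here is that two equilibria may cross infinitely often.

\section{Model}\label{sec:model}

We use the model of GZ. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $x_\pm=\max\{\pm x,0\}$. The four \emph{primitives} $\sigma_x,\sigma_\theta,c_a,c_l$ and the constant $A$ are positive.

\paragraph{Workers}
A unit mass of workers has skill $x\sim N(0,\sigma_x^2)$. A worker with wage $w$, effort $e$ and amenities $a$ obtains utility $wa/e$. The market utility of skill $x$ is $u(x)>0$, so hiring this worker costs $u(x)e/a$.

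\paragraph{Firms}
A unit mass of firms has productivity $\theta\sim N(0,\sigma_\theta^2)$. Within each firm, tasks $t$ are standard normal, and task $t$ at firm $\theta$ is the \emph{job} $h=t+\theta$. A firm chooses its size $L\geq0$, amenities $a>0$, and the skill $m(t)$ and effort $e(t)\ge0$ used in each task, to maximise
\[
L\int\Big[A\sqrt{\exp\big(m(t)(t+\theta)\big)e(t)}-\frac{u(m(t))e(t)}{a}\Big]\dd\Phi(t)-L^{1+c_l}-\frac{L}{c_a}\Big(\frac{c_aa}{1+c_a}\Big)^{1+c_a}.
\]

\begin{defi}[Equilibrium]
An equilibrium consists of a measurable utility function $u$ and jointly measurable choices of firms such that (a) each firm's choice attains a finite maximum of its profit, and (b) for every $x$, the mass of tasks filled with skill at least $x$ is $\bar\Phi(x/\sigma_x)$. Equilibria that agree almost everywhere are identified.
\end{defi}

As in GZ, aggregate wages are not required to be finite. Inequality is measured in logarithms, and its value in their equilibrium is finite for all parameters.

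\section{Solving the Model}\label{sec:solve}

\paragraph{Surplus, Size and Jobs}
Let $\alpha=(1+1/c_a)/c_l$. The log surplus of job $h$ per unit of amenities is $V(h)=\ln(A^2/4)+\sup_x\{xh-\ln u(x)\}$. Given $V$, define
\begin{gather*}
P(\theta)=\int \ee^{V(h)}\phi(h-\theta)\dd h,\qquad
\nu(\theta)=\frac{P(\theta)^\alpha}{(1+c_l)^{1/c_l}}\,\frac{\phi(\theta/\sigma_\theta)}{\sigma_\theta},\\
F(h)=\int\Phi(h-\theta)\nu(\theta)\dd\theta .
\end{gather*}

\begin{lem}\label{lem:red}
Equilibria correspond one-to-one to continuously differentiable functions $V$ for which $P$ is finite, $\int\nu=1$ and $V'=\sigma_x\Phi^{-1}\circ F$. Every such $V$ is convex, bounded below and real analytic. In the corresponding equilibrium, $\nu$ is the density of employment over firms, $F$ is the distribution of jobs, and job $h$ at firm $\theta$ is filled by skill $V'(h)$ at the wage $(1+1/c_a)P(\theta)^{1/c_a}\ee^{V(h)}$.
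\end{lem}

\paragraph{The Normal Equilibrium}
Let $\sigma>\max\{\sigma_x,(1+\sigma_\theta^2)^{1/2}\}$ solve
\begin{equation}\label{eq:sigma}
\alpha=\Big(\frac{\sigma}{\sigma_x}-1\Big)\Big(\frac1{\sigma_\theta^2}-\frac1{\sigma^2-1}\Big).
\end{equation}
On this range the right-hand side rises from $0$ to $\infty$ with a positive derivative. So $\sigma$ is well defined, and its derivatives in $\alpha$, $\sigma_x$ and $\sigma_\theta$ are positive. Put $\lambda=\sigma_x/\sigma$ and $\rho^2=1-1/\sigma^2$. GZ's \emph{normal equilibrium} is $V_0(h)=\lambda h^2/2+\text{const}$, with the constant fixed by full employment. In it, $P_0(\theta)$ is proportional to $\exp\big(\lambda\theta^2/(2(1-\lambda))\big)$, $\nu_0$ is the $N(0,\sigma^2-1)$ density, and $F_0(h)=\Phi(h/\sigma)$. Throughout, $\sigma$, $\lambda$ and $\rho$ denote these functions of the primitives, whichever equilibrium is being discussed.

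\paragraph{Uniqueness}
Draw a worker from the normal equilibrium, and let $H$ be her job and $\Theta$ her firm. Then draw a second job $Y$ from the same firm, with probability proportional to surplus. Thus
\[
\Theta\mid H\sim N(\rho^2H,\rho^2),\qquad Y\mid\Theta,H\sim N\Big(\frac{\Theta}{1-\lambda},\frac1{1-\lambda}\Big).
\]
Define
\[
\kappa=\frac{\rho^2}{1-\lambda},\qquad \gamma=\alpha\sigma_x\sigma,\qquad \chi=\gamma(\kappa^2-1).
\]
Since $\E[Y|H]=\kappa H$, the constant $\kappa$ tells us where the firms that supply a job earn their surplus. The constant $\gamma$ measures how strongly the assignment reacts to that surplus. By Equation~\eqref{eq:sigma},
\begin{equation}\label{eq:equiv}
\chi\le0\iff\sigma_x\sigma\le1\iff\sigma_x^2\big(1+(1+\alpha)\sigma_\theta^2\big)\le1 .
\end{equation}

\begin{prop}\label{prop:unique}
(i) If $\chi\le2/5$, the normal equilibrium is the only equilibrium. (ii) If some equilibrium has a finite mean wage, then $\chi\le0$. Hence that equilibrium is the normal one, and there is no other.
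\end{prop}

\paragraph{Multiplicity}
An informal calculation shows what can go wrong when $\kappa>1$. For large $h$, a small deviation $D=V-V_0$ approximately satisfies
\begin{equation}\label{eq:tail}
hD'(h)+\gamma D(\kappa h)=0 .
\end{equation}
Extra surplus at $\kappa h$ expands the firms that supply job $h$, which lowers the skill assigned to that job. Equation~\eqref{eq:tail} is solved by $h^s$ whenever $s+\gamma\kappa^s=0$, and $h^s$ is negligible relative to $V_0$ if $\operatorname{Re}s<2$. The real root provides one degree of freedom, which full employment uses up. Any complex roots with $\operatorname{Re}s<2$ provide more.

The next result makes this precise. For $\kappa>1$, let $y_\kappa$ be the positive solution of $y\ln\kappa=\pi+\arctan(y/2)$, and put
\[
\chi^*(\kappa)=(1-\kappa^{-2})\sqrt{4+y_\kappa^2}.
\]
An equilibrium has \emph{normal tails} if $\ln(1-F(h))$ and $\ln F(-h)$ are both asymptotic to $-h^2/(2\sigma^2)$ as $h\to\infty$. Equivalently, $V'(h)/h\to\lambda$ as $|h|\to\infty$.

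\begin{prop}\label{prop:many}
Let $\kappa>1$. (i) If $\chi>\chi^*(\kappa)$, there is a continuum of equilibria with normal tails, whose job distributions are non-normal and pairwise distinct. (ii) If $\chi<\chi^*(\kappa)$, the normal equilibrium is the only equilibrium with normal tails. (iii) $\chi^*(\kappa)<3\pi$. In particular, every economy with $\chi\ge3\pi$ has a continuum of equilibria.
\end{prop}

For example, let $(\sigma_x,\sigma_\theta,c_a,c_l)=(4/5,1/3,1,2/13)$. Then $\alpha=13$, $\sigma=2$, $\kappa=5/4$ and $\chi=11.7>3\pi$. This disproves GZ's conjecture, at a value of $\sigma_x$ covered by their comparative statics.

\section{Sorting and Inequality}\label{sec:ineq}

We first find where the link holds, and then ask what measured inequality reveals about the link and about uniqueness. All measures of inequality in this section refer to the normal equilibrium.

\subsection{Wage Inequality}

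Let $W$ and $U$ be a worker's wage and utility, and put $\psi=1/(c_a(1-\lambda))$. Up to constants, $\ln U=\lambda H^2/2$ and $\ln W=\lambda(H^2+\psi\Theta^2)/2$. As in GZ, $\Var(\ln W)$ is the sum of a within-firm and a between-firm component,
\begin{equation}\label{eq:WB}
\WF=\frac{\lambda^2}{2}(2\sigma^2-1),\qquad \BF=\frac{\lambda^2}{2}(\sigma^2-1)^2(1+\psi)^2,
\end{equation}
and welfare inequality is
\begin{equation}\label{eq:U}
\Var(\ln U)=\frac{\sigma_x^2\sigma^2}{2}=\WF+\frac{\BF}{(1+\psi)^2}.
\end{equation}

\begin{defi}[Firm Link]
The link holds at a vector of primitives if, for each of the four primitives, the partial derivatives of $\Var(\ln W)$ and of the share $\BF/\Var(\ln W)$ are both positive or both negative.
\end{defi}

A rise in $\sigma$ at given $\sigma_x$ and $c_a$ strengthens sorting, but it also lowers $\psi$ and so compresses firms' wage premia. The strength of this compression is the elasticity
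\[
\Delta=-\frac{\partial\ln(1+\psi)}{\partial\ln\sigma}=\frac{\lambda}{1-\lambda}\cdot\frac{\psi}{1+\psi}.
\]
It is to be compared with the thresholds
\[
\Delta_1=\frac{\sigma^2+1}{\sigma^2-1}-\frac1{2\sigma^2-1},\qquad
\Delta_2=\frac{\sigma^2+1}{\sigma^2-1}+\frac1{(1+\psi)^2(\sigma^2-1)^2}.
\]

\begin{prop}\label{prop:link}
The link fails if and only if $\Delta_1\le\Delta\le\Delta_2$. A marginal rise in $\sigma_x$ or fall in $c_a$ always raises both $\Var(\ln W)$ and the between-firm share. A marginal rise in $\sigma_\theta$ or fall in $c_l$ (i) raises both if $\Delta<\Delta_1$; (ii) raises $\Var(\ln W)$ and lowers the share if $\Delta_1<\Delta<\Delta_2$; and (iii) lowers both if $\Delta>\Delta_2$.
\end{prop}

The statement about $\sigma_x$ and $c_a$ is GZ's Proposition 2(i), and their condition $\sigma_x<0.99$ is sufficient for case (i). In case (iii) compression is so strong that both effects are reversed, which restores the link.

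\subsection{What Measured Inequality Reveals}

Call an economy \emph{consistent} with a pair $(\WF,\BF)$ if its normal equilibrium generates this pair. The following Proposition combines our results.

\begin{prop}\label{prop:main}
(i) For any primitives, an equilibrium with a finite mean wage is the unique equilibrium, and the link holds. Uniqueness persists at all nearby primitives.

Further, fix any pair $(\WF,\BF)$ with which some economy is consistent.

(ii) The link holds in every consistent economy if and only if $\WF\le1/2$.

(iii) The equilibrium is unique in every consistent economy if and only if $\WF+\BF\le1/2$.
\end{prop}

GZ report that the variance of log wages in Norway never exceeds $0.217$ in their sample. By part (iii), an economy calibrated to such data has exactly one equilibrium.

Part (ii) also corrects a remark of GZ, who say that the link holds when within-firm inequality is below about $0.7$. This is right for the standard deviation of log wages, but not for the variance. Take $\sigma_x=1.05$, $\sigma_\theta^2=21/541$, $c_a=22$ and $c_l=23/22$. Then $\sigma=1.1$, $\psi=1$, $\WF\approx0.647$ and $\BF\approx0.080$. Here $\Delta=10.5$ lies between $\Delta_1\approx9.82$ and $\Delta_2\approx16.19$, so a fall in $c_l$ raises overall inequality and lowers its between-firm share.

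\section{Concluding Remarks}\label{sec:conc}

Whenever the wage bill is finite, the firm link is a prediction of the model itself and involves no equilibrium selection. Beyond that range, both the link and uniqueness can fail, and in each case a variance of $1/2$ is the exact point up to which failure can be excluded.

Two questions remain. We have not determined whether the equilibrium is unique when $2/5<\chi\le\chi^*(\kappa)$. Any additional equilibrium there has an infinite mean wage and, if $\chi<\chi^*(\kappa)$, does not have normal tails. Nor have we derived comparative statics for the non-normal equilibria.

\appendix
\section{Omitted Proofs and Derivations}\label{app}

Throughout, $C$ denotes a finite positive constant that may change from line to line.

\subsection{Proof of Lemma \ref{lem:red}}

At the optimal effort, skill $x$ in job $h$ yields $aA^2\ee^{xh}/(4u(x))$ net of the wage, and the wage equals the same amount. The supremum defining $V$ can be taken over a countable dense subset of the graph of $\ln u$. By monotone convergence, the supremum over $(m,e)$ of the integral in the firm's problem is therefore $aP(\theta)$. Finite profit forces $P<\infty$, so the convex function $V$ is finite everywhere. Optimising over $a$ and $L$ gives $a=(1+1/c_a)P^{1/c_a}$ and $L=(1+c_l)^{-1/c_l}P^\alpha>0$.

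An optimal $m(t)$ must attain the supremum in $V(t+\theta)$ for almost every $t$. It is then a subgradient of $V$, so $m(t)=V'(t+\theta)$ almost everywhere. Market clearing says that $\int\nu=1$ and that $V'$ carries $F$ to $N(0,\sigma_x^2)$. As $V'$ is nondecreasing, $V'=\sigma_x\Phi^{-1}\circ F$ almost everywhere, and hence everywhere. Thus $V'$ is an increasing diffeomorphism of $\R$, $V$ is bounded below, and $V$ determines $u$ and all choices almost everywhere. The Gaussian mixture $F$ extends to an entire function, so $V$ is real analytic.

Conversely, given $V$ as in the Lemma, set $\ln u(x)=\ln(A^2/4)+\sup_h\{xh-V(h)\}$. By convex conjugacy this $u$ generates $V$. The choices above are then optimal and clear the market.\qed

\subsection{Deviations from the Normal Equilibrium}

All expectations involving $(H,\Theta,Y)$ are taken under the Gaussian law of Section~\ref{sec:solve}, and $\E[X;E]$ means $\E[X\mathbf 1_E]$. For a measurable function $d$, put
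\[
R_d(\theta)=\E[\ee^{d(Y)}\mid\Theta=\theta],\qquad S_d(h)=\E[R_d(\Theta)^\alpha;H>h],
\]
and, when $S_d(h)<1$, put $\mathcal G[d](h)=\sigma_x\bar\Phi^{-1}(S_d(h))-\lambda h$. Note that $S_d$ is increasing in $d$ and that $\mathcal G[0]=0$. If $V=V_0+D$, then $P=P_0R_D$ and $\nu=\nu_0R_D^\alpha$. So $V$ is an equilibrium if and only if
\begin{equation}\label{eq:D}
S_D(-\infty)=1\qquad\text{and}\qquad D'=\mathcal G[D],
\end{equation}
and then $S_D=1-F$. The first condition excludes nonzero constants.

The next Lemma says that a nonzero deviation oscillates forever, and that each swing is bounded by the effect of opposite swings further out.

\begin{lem}\label{lem:sign}
Let $D\not\equiv0$ solve \eqref{eq:D}. Possibly after replacing $D(h)$ by $D(-h)$, there are zeros $z_1<z_2<\dots\to\infty$ of $D$ and alternating signs $\varepsilon_j$ such that $\varepsilon_jD\ge0$ on $I_j=[z_j,z_{j+1}]$ and
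\begin{equation}\label{eq:sign}
\varepsilon_j(S_D-S_{D_j})\ge0\quad\text{on }I_j,
\end{equation}
where $D_j(y)=D(y)\mathbf 1\{y>z_{j+1},\ \varepsilon_jD(y)<0\}$.
\end{lem}

\begin{proof}
\emph{Step 1: paths.} Let $B$ be a standard Brownian motion, and let $f$ be continuous with $\E|f(x+B_1)|<\infty$ for all $x$. Then $v(t,x)=\E f(x+B_{1-t})$ is continuous on $[0,1]\times\R$, and $v(t,x+B_t)$ is a continuous martingale on $[0,1]$. For $\varepsilon=\pm1$, an \emph{$\varepsilon$-path for $f$} from $x$ to $x'$ is a continuous $p:[0,1]\to\R$ with $p(0)=x$, $p(1)=x'$ and $\varepsilon v(t,p(t))>0$ for all $t$. We use three facts.

(a) If $\varepsilon v(0,x)>0$, some $\varepsilon$-path starts at $x$. Otherwise the martingale would hit zero almost surely, and optional stopping would give $v(0,x)=0$.

(b) Paths of opposite signs never meet, so they end in the order in which they start.

(c) If an $\varepsilon$-path runs from $x$ to $x'$, then for all $y\ge x$,
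\[
\varepsilon v(0,y)\ge-\E\big[(\varepsilon f)_-(y+B_1);\,y+B_1>x'\big].
\]
To see this, stop $y+B_t$ when it first meets the path. If it does, $\varepsilon v>0$ at that time. If it does not, $y+B_1>x'$.

\emph{Step 2: tracing a sign around the model.} Put $f=\ee^V-\ee^{V_0}$, $n=\nu-\nu_0$ and $N(\theta)=\int_{-\infty}^\theta n$. Then $N(\pm\infty)=0$. Moreover, $\E N(h+B_1)=F(h)-F_0(h)$ has the sign of $D'(h)$, and $\E f(\theta+B_1)=P(\theta)-P_0(\theta)$ has the sign of $n(\theta)$.

For each $h$ with $D'(h)\neq0$, let $\varepsilon$ be the sign of $D'(h)$ and make the following choices. Take an $\varepsilon$-path for $N$ from $h$ to some $\theta$. The function $N$ tends to zero at both ends of the component of $\{\varepsilon N>0\}$ containing $\theta$. So this component contains points $\theta^-<\theta<\theta^+$ with $\varepsilon n(\theta^-)>0>\varepsilon n(\theta^+)$. Take an $\varepsilon$-path for $f$ from $\theta^-$ and a $(-\varepsilon)$-path for $f$ from $\theta^+$, and call their endpoints $\zeta^-(h)$ and $\zeta^+(h)$. By (b),
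\begin{gather}
\zeta^-(h)<\zeta^+(h),\qquad \varepsilon D(\zeta^-(h))>0>\varepsilon D(\zeta^+(h)),\label{eq:z1}\\
h<h'\ \text{ and }\ D'(h)D'(h')<0\quad\Longrightarrow\quad\zeta^\pm(h)<\zeta^\pm(h').\label{eq:z2}
\end{gather}

Let $d(y)=D(y)\mathbf 1\{y>\zeta^+(h),\ \varepsilon D(y)>0\}$ and $\bar n=\varepsilon\nu_0(R_d^\alpha-1)\ge0$. Fact (c), applied to the path from $\theta^+$, gives $\varepsilon R_D\le\varepsilon R_d$, and thus $\varepsilon n\le\bar n$, on $[\theta^+,\infty)$. Since $\varepsilon N>0$ on $[\theta,\theta^+]$, we get $(\varepsilon N)_-(y)\le\int_y^\infty\bar n$ for all $y\ge\theta$. Fact (c), applied to the path from $h$, now gives for $h'\ge h$
\[
\varepsilon(S_0-S_D)(h')=\varepsilon(F-F_0)(h')\ge-\int\bar n(y)\Phi(y-h')\dd y=\varepsilon(S_0-S_d)(h').
\]
That is,
\begin{equation}\label{eq:z3}
\varepsilon(S_D-S_d)\le0\quad\text{on }[h,\infty).
\end{equation}

\emph{Step 3: counting.} As $D$ is analytic and nonconstant, its sign changes are isolated. They cut $\R$ into consecutive intervals $I_j$, possibly finitely many, on which $D$ has alternating weak signs $\varepsilon_j$. Call $h$ \emph{rising} if $D(h)D'(h)>0$ and \emph{falling} if $D(h)D'(h)<0$. An interval with a left endpoint contains a rising point, and one with a right endpoint contains a falling point. By \eqref{eq:z1}, $\zeta^+(h)\notin I_j$ if $h\in I_j$ is rising, and $\zeta^-(h)\notin I_j$ if $h\in I_j$ is falling.

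We claim that some rising $h$ has $\zeta^+(h)>h$ or some falling $h$ has $\zeta^-(h)<h$. Reflection exchanges these two alternatives, so we may start with a rising $h\in I_j$. Suppose $\zeta^+(h)<h$. By \eqref{eq:z1}, $\zeta^-(h)$ lies in an interval of index at most $j-2$. Take a falling $h'\in I_{j-2}$. Then $D'(h')D'(h)<0$, so $\zeta^-(h')<\zeta^-(h)$ by \eqref{eq:z2}. Since $\zeta^-(h')\notin I_{j-2}$, we have $\zeta^-(h')<h'$, which proves the claim.

After reflecting and relabelling, there is a rising $h_0\in I_0$ with $\zeta^+(h_0)$ to the right of $I_0$. So $I_1$ exists and contains a rising point $h_1$. By \eqref{eq:z2}, $\zeta^+(h_1)>\zeta^+(h_0)$, and as $\zeta^+(h_1)\notin I_1$, it lies to the right of $I_1$. By induction, every $I_j=[z_j,z_{j+1}]$ with $j\ge1$ exists, and there are rising points $h_{j-1}\in I_{j-1}$ with $\zeta^+(h_{j-1})>z_j$. Apply \eqref{eq:z3} at $h_{j-1}$, where $\varepsilon=-\varepsilon_j$. The corresponding $d$ vanishes on $(-\infty,z_{j+1}]$, so $\varepsilon_jd\ge\varepsilon_jD_j$. Hence $\varepsilon_jS_D\ge\varepsilon_jS_d\ge\varepsilon_jS_{D_j}$ on $I_j$.
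\end{proof}

Next, define a positive measure $K_{d,h}$ on $\R$ by
\[
\int\delta\dd K_{d,h}=\frac{\alpha\sigma_x\,\E\big[R_d(\Theta)^{\alpha-1}\ee^{d(Y)}\delta(Y);H>h\big]}{\phi\big(\bar\Phi^{-1}(S_d(h))\big)} .
\]
For locally bounded $d,\delta=o(y^2)$, differentiation under the integral shows that this is minus the derivative of $\mathcal G[d](h)$ in the direction $\delta$. In particular, whenever $S_{td}(h)<1$ for all $t\in[0,1]$,
\begin{equation}\label{eq:secant}
\mathcal G[d](h)=-\int_0^1\!\!\int d\dd K_{td,h}\dd t .
\end{equation}

\begin{lem}\label{lem:conc}
Let $g$ be continuous with $g(y)=o(y^2)$ as $|y|\to\infty$. The following hold uniformly over $|d|\le g$.

(i) As $h\to+\infty$, $\ln S_d(h)\sim-h^2/(2\sigma^2)$ and $K_{d,h}(\R)\sim\gamma/h$. For each $\eta>0$ there is $c>0$ such that $\int_{|y-\kappa h|>\eta h}(1+y^2)\dd K_{d,h}(y)\le\ee^{-ch^2}$ for large $h$.

(ii) For fixed $1\le r_1<r_2\le\infty$, as $z\to\infty$ and uniformly in $x\ge z$,
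\[
\int_z^x\!\!\int_{r_1x\le y\le r_2x}\frac{y^2}{x^2}\dd K_{d,h}(y)\dd h\le\frac\gamma2\big(\min\{r_2,\kappa\}^2-r_1^2\big)_++o(1).
\]
\end{lem}

\begin{proof}
(i) Write $(\Theta,Y)=(\rho^2H,\kappa H)+\Xi$, where $\Xi$ is Gaussian and independent of $H$. For every small $\tau>0$ we have $g(y)\le\tau y^2+C_\tau$. Jensen's inequality and a Gaussian integral then give $|\ln R_d(\theta)|\le C\tau\theta^2+C_\tau$, with $C$ independent of $\tau$. So both $R_d(\Theta)^\alpha$ and $R_d(\Theta)^{\alpha-1}\ee^{d(Y)}(1+Y^2)$ lie between the two bounds
\[
\exp\big(\pm[C\tau(H^2+|\Xi|^2)+C_\tau]\big).
\]
Integrating over $\{H>h\}$ and letting $\tau\to0$ gives the claim about $S_d$. Hence $x=\bar\Phi^{-1}(S_d(h))\sim h/\sigma$, and $K_{d,h}(\R)=\alpha\sigma_x\bar\Phi(x)/\phi(x)\sim\gamma/h$.

If $H>h$ and $|Y-\kappa h|>\eta h$, then $H>(1+\eta/(2\kappa))h$ or $|\Xi|>\eta h/2$. By independence, for large $h$ the upper bound above integrates over this event to at most $\exp\big(-[1/(2\sigma^2)+c_\eta-C\tau]h^2\big)$, where $c_\eta>0$ does not depend on $\tau$. Divide by $S_d(h)$ and take $\tau$ small.

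(ii) By (i), the region $|y-\kappa h|>\eta h$ contributes $o(1)$. In the remaining region $r_1/(\kappa+\eta)\le h/x\le\min\{1,r_2/(\kappa-\eta)\}$, and the inner integral is at most $(\gamma+o(1))(\kappa+\eta)^2h/x^2$. Integrate over $h$ and let $\eta\to0$.
\end{proof}

Finally, we bound the tails of an arbitrary equilibrium. Let $l_0=1/(1+\alpha\sigma_\theta^2)$. For $0\le l<l_0$ put
\[
v(l)=\Big(\frac1{\sigma_\theta^2}-\frac{\alpha l}{1-l}\Big)^{-1},\qquad\Lambda(l)=\frac{\sigma_x}{\sqrt{1+v(l)}},
\]
and put $\Lambda=0$ on $[l_0,\infty]$. Then $\Lambda$ is continuous and nonincreasing, and $\Lambda(\lambda)=\lambda$ by \eqref{eq:sigma}.

\begin{lem}\label{lem:tails}
In any equilibrium, let $\underline\lambda$ and $\overline\lambda$ be the lower and upper limits of $2V(h)/h^2$ as $|h|\to\infty$. Then $\Lambda(\overline\lambda)\le\underline\lambda\le\lambda\le\overline\lambda\le\Lambda(\underline\lambda)$. If $\gamma\kappa^2\le\sqrt2$, then $\underline\lambda=\overline\lambda=\lambda$.
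\end{lem}

\begin{proof}
If $l=0$ or $0<l<\underline\lambda$, then $V\ge lh^2/2-C$. Integrability of $\nu$ forces $l<l_0$, and $\nu$ is at least a constant times the $N(0,v(l))$ density. So both tails of $F$ are at least a constant times those of $N(0,1+v(l))$, and $\limsup_{|h|\to\infty}V'(h)/h\le\Lambda(l)$. Thus $\overline\lambda\le\Lambda(\underline\lambda)$. The reverse bounds, for $\overline\lambda<l<l_0$, give $\underline\lambda\ge\Lambda(\overline\lambda)$; this is trivial if $\overline\lambda\ge l_0$. Now $\underline\lambda\le\Lambda(\underline\lambda)$ and $\overline\lambda\ge\Lambda(\overline\lambda)$ imply $\underline\lambda\le\lambda\le\overline\lambda$.

Let $q=\gamma\kappa^2\le\sqrt2$. On $[0,l_0]$, $\Lambda^2$ is a ratio of affine functions whose pole lies to the right of $l_0$, and its derivative at $\lambda$ is $-\lambda q$. So for some $k>0$,
\[
\frac{\Lambda(\lambda(1+x))^2}{\lambda^2}=\Big(1-\frac{qx}{1-kx}\Big)_+\qquad\text{for }-1\le x<1/k .
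\]
Write $\overline\lambda=\lambda(1+x)$ and $\underline\lambda=\lambda(1-y)$, with $x\ge0$ and $0\le y\le1$. Suppose $x>0$. Then $\overline\lambda\le\Lambda(\underline\lambda)$ gives $2x<qy/(1+ky)$, so $y>0$ and $1/x>2/(qy)+k$. But then $\underline\lambda\ge\Lambda(\overline\lambda)$ gives
\[
y\le1-(1-y)^2\le\frac{q}{1/x-k}<\frac{q^2y}2\le y,
\]
a contradiction. So $\overline\lambda=\lambda$, and $\underline\lambda\ge\Lambda(\lambda)=\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unique}}

(i) Suppose that $\chi\le2/5$ and $D\not\equiv0$, and use the notation of Lemma~\ref{lem:sign}.

\emph{Step 1: $D(h)=o(h^2)$ as $h\to+\infty$.} If $\kappa>6/5$, then $\gamma\kappa^2=\chi/(1-\kappa^{-2})\le72/55<\sqrt2$ and Lemma~\ref{lem:tails} applies. So let $\kappa\le6/5$. Since $V$ is bounded below, $D_-(y)\le C(1+y^2)$, and $b=\limsup_{h\to+\infty}D_-(h)/h^2$ is finite. By Jensen's inequality, $\ln(S_0(h)/S_D(h))\le\alpha\E[D_-(Y)|H>h]$. The derivative of $-\ln\bar\Phi$ at $x$ exceeds $x$. Hence, for $h>0$,
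\begin{equation}\label{eq:jensen}
D'(h)\le\frac\gamma h\,\E[D_-(Y)\mid H>h]\le(\gamma\kappa^2b+o(1))h ,
\end{equation}
where the last step uses Lemma~\ref{lem:conc}(i) with $d=0$. It therefore suffices to show that $b=0$.

Let $I_j=[z,Z]$ be an interval on which $D\le0$; all limits below are as $z\to\infty$. Put $\bar\kappa=\max\{\kappa,1\}$ and $Z_1=(2/\bar\kappa-1)Z-1$. Integrating \eqref{eq:jensen} from $x$ to $Z$ gives
\begin{equation}\label{eq:near}
D_-(x)/x^2\le\vartheta b+o(1)\qquad\text{for }\max\{z,Z_1\}\le x\le Z .
\end{equation}
Here $\vartheta=0$ if $\kappa\le1$, and otherwise
\[
\vartheta=\frac{\gamma\kappa^2}2\Big(\frac{\kappa^2}{(2-\kappa)^2}-1\Big)=\frac{2\chi\kappa^2}{(\kappa+1)(2-\kappa)^2}\le\frac9{11}.
\]

Suppose that $z<Z_1$. We extend \eqref{eq:near} to $[z,Z_1]$. Put
\[
\tilde R(\theta)=\E[\ee^{D(Y)};Y>Z\mid\Theta=\theta],\qquad J(h)=\E[\tilde R(\Theta)^\alpha\mid H=h].
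\]
If $\theta_*\le(1-\lambda)Z$ and $t\ge0$, comparing normal densities on $\{y>Z\}$ gives $\tilde R(\theta_*-t)\le\tilde R(\theta_*+t)$. Pairing these two points, with $\theta_*=\rho^2(h+h')/2$, shows that $J(h)\le J(h')$ whenever $h\le h'$ and $\kappa(h+h')\le2Z$. Since $D'(Z)\ge0$, we have
\[
\E[J(H);H>Z]\le S_D(Z)\le S_0(Z).
\]
As $\Pr(H\le Z+1|H>Z)\to1$, some $h'\in[Z,Z+1]$ has $J(h')\le2$. Therefore $J\le2$ on $(-\infty,Z_1]$.

Now $R_{D_j}\le1+\tilde R$ and $\tilde R\le R_D$. So \eqref{eq:sign} yields $S_D(h)\le2^\alpha\big(3S_0(h)+S_D(Z_1)\big)$ on $[z,Z_1]$. Put $h_*=V'(Z_1)/\lambda$, so that $S_D(Z_1)=S_0(h_*)$ and $h_*\to\infty$. A constant factor moves a large normal quantile by $o(1)$, so $V'(h)\ge\lambda\min\{h,h_*\}-1$ on $[z,Z_1]$ for large $z$. By convexity, $V'(h)\le\lambda h_*$ there. Thus
\[
-\lambda(h-h_*)_+-1\le D'(h)\le-\lambda(h-h_*)\qquad\text{on }[z,Z_1].
\]
Let $G(x)=\lambda\int_z^x(h-h_*)_+\dd h$. The left inequality gives $D_-(x)\le G(x)+x$. The right one, integrated from $\max\{z,h_*\}$, gives $D_-(Z_1)\ge G(Z_1)$; this is trivial if $h_*\ge Z_1$. Since $G'(x)/x$ is nondecreasing, $G(x)\le xG'(x)/2$, and so $G(x)/x^2$ is nondecreasing. Hence $D_-(x)/x^2\le D_-(Z_1)/Z_1^2+1/z$ on $[z,Z_1]$.

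So \eqref{eq:near} holds on all of $[z,Z]$. This gives $b\le\vartheta b$, and $b=0$.

\emph{Step 2: contraction.} This step uses only Lemmas~\ref{lem:sign} and \ref{lem:conc} and the conclusion of Step 1. For $x>0$ let $M(x)=\max_{y\ge x}|D(y)|/y^2$, which is positive and nonincreasing. Call $x$ a \emph{peak} if $|D(x)|=M(x)x^2$. Every $x$ has a peak $x'\ge x$ with $M(x')=M(x)$.

The functions $D_j$ are all dominated by $|D(y)|\mathbf 1\{y>z_1\}=o(y^2)$, so Lemma~\ref{lem:conc} applies to them uniformly. For large $j$, \eqref{eq:sign} says that $\varepsilon_jD'\le\varepsilon_j\mathcal G[D_j]$ on $I_j$. Integrating from $z_j$ to a peak $x\in I_j$ and using \eqref{eq:secant}, we get
\begin{equation}\label{eq:peak}
M(x)\le\int_0^1\!\!\int_{z_j}^x\!\int_{y>z_{j+1}}M(y)\frac{y^2}{x^2}\dd K_{tD_j,h}(y)\dd h\dd t .
\end{equation}
Lemma~\ref{lem:conc}(ii) with $r_1=1$ and $r_2=\infty$ gives $M(x)\le(\chi_+/2+o(1))M(x)$ along peaks. As $\chi<2$, this is a contradiction.

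(ii) By Lemma~\ref{lem:red}, the mean wage is $(1+1/c_a)\int P^{1+1/c_a}\nu$. If it is finite, so is $\int P\nu=\int\ee^V\dd F$. As $V$ is eventually increasing, $\ee^{V(h)}\bar\Phi(V'(h)/\sigma_x)\le C$ for large $h$. Hence $2\sigma_x^2V\le(1+o(1))V'^2$, that is, $(\sqrt{2V})'\ge\sigma_x-o(1)$. The same argument applies to $V(-h)$, so $\underline\lambda\ge\sigma_x^2$. Lemma~\ref{lem:tails} gives $\sigma_x^2\le\lambda=\sigma_x/\sigma$. Thus $\chi\le0$ by \eqref{eq:equiv}, and part (i) applies.\qed

\subsection{Proof of Proposition \ref{prop:many}}

\emph{Characteristic roots.} Put $\ell=\ln\kappa>0$. The equation $s+\gamma\kappa^s=0$ has exactly one real root $s_0$, which is negative. All roots are simple, since a multiple root would equal $1/\ell>0$. Roots with $\operatorname{Re}s\le2$ satisfy $|s|\le\gamma\kappa^2$, and by Rouch\'e's theorem there is only one such root when $\gamma$ is small.

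For $y>0$, the number $2+iy$ is a root if and only if $\gamma\kappa^2=\sqrt{4+y^2}$ and $\ell y-\arctan(y/2)$ is a positive odd multiple of $\pi$. The latter function of $y\geq0$ is convex, vanishes at zero and is unbounded. So $y_\kappa$ is well defined, and as $\gamma$ grows, the line $\operatorname{Re}s=2$ first contains a root at $\chi=\chi^*(\kappa)$. At every root on this line $\ell|s|^2>2\pi$, so
\[
\operatorname{Re}\frac{\mathrm ds}{\mathrm d\ln\gamma}=\operatorname{Re}\frac s{1-\ell s}=\frac{2-\ell|s|^2}{|1-\ell s|^2}<0 .
\]
Roots therefore cross the line only leftwards. The number of roots with $\operatorname{Re}s<2$ is $1+2n$, where $n=0$ if $\chi<\chi^*$ and $n\ge1$ if $\chi>\chi^*$.

\emph{The limiting equation.} We use the following standard result (\citealp[Chapters 7 and 9]{HVL}; \citealp{MP}). Consider $x'(t)=a_0x(t)+a_1x(t-\ell)+f(t)$, and suppose that the roots of $\zeta=a_0+a_1\ee^{-\zeta\ell}$ are simple and lie off the imaginary axis. If $f=0$, the solutions bounded on $(-\infty,0]$ are the linear combinations of the $\ee^{\zeta t}$ with $\operatorname{Re}\zeta>0$. If $f$ is bounded and continuous on $\R$, its convolution with an exponentially decaying Green's function is a solution.

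The substitution $x(t)=\ee^{\beta t}d(\ee^{-t})$ turns \eqref{eq:tail} into such an equation, with $a_0=\beta$, $a_1=\gamma\kappa^\beta$ and $\zeta=\beta-s$. So if no root $s$ has real part $\beta$, then:
\begin{itemize}
\item[(L1)] the $O(h^\beta)$ solutions of $hd'(h)+\gamma d(\kappa h)=0$ on $[1,\infty)$ are the linear combinations of the $h^s$ with $s$ a root and $\operatorname{Re}s<\beta$;
\item[(L2)] for continuous $f=o(h^\beta)$, the equation $hd'(h)+\gamma d(\kappa h)=f(h)$ has a solution $d=o(h^\beta)$ on $[1,\infty)$.
\end{itemize}

\medskip
(i) Choose $\beta\in(1,2)$ so that no root has real part in $[\beta,2)$. Let $\mathcal Y$ be the Banach space of continuous $f$ on $[0,\infty)$ with $f=o(h^{\beta-1})$, normed by $\sup|f(h)|(1+h)^{1-\beta}$. Let $\mathcal X$ be the space of $d\in C^1[0,\infty)$ with $d'\in\mathcal Y$ and $d'(0)=0$, normed by $|d(0)|+\|d'\|_{\mathcal Y}$. Extend elements of $\mathcal X$ evenly to $\R$. On a small ball around $0$ in $\mathcal X$ we have $S_d(0)\le3/4$, so $\Psi(d)=d'-\mathcal G[d]$ is defined on $[0,\infty)$.

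If $\Psi(d)=0$, evaluation at $h=0$ gives $S_d(0)=1/2$. By symmetry, $S_d(-\infty)=1$ and \eqref{eq:D} holds on all of $\R$. So $V_0+d$ is an equilibrium, and it has normal tails. The job distribution determines $d'$, and full employment then determines $d$, so distinct zeros of $\Psi$ have distinct job distributions. If jobs are normal, then $d'$ is linear and $o(h)$, which forces $d=0$. It remains to show that $\Psi$ has a continuum of zeros.

\emph{Step 1: $\Psi$ is continuously differentiable into $\mathcal Y$.} For $\|\delta\|_{\mathcal X}\le1$ we have $|\delta(y)|\le(1+|y|)^\beta$. Also $|\delta(y)-\delta(\kappa h)|\le C\eta h^\beta$ when $h\ge1$, $\eta\le1$ and $|y-\kappa h|\le\eta h$. By Lemma~\ref{lem:conc}(i),
\begin{equation}\label{eq:asym}
\int\delta\dd K_{d,h}=\frac{\gamma\,\delta(\kappa h)}h+o(h^{\beta-1}),
\end{equation}
uniformly over such $\delta$ and over $d$ in the ball. So $\delta\mapsto\int\delta\dd K_{d,\cdot}$ is a bounded operator from $\mathcal X$ to $\mathcal Y$. It is norm-continuous in $d$: for large $h$ use \eqref{eq:asym}, whose leading term does not depend on $d$, and for bounded $h$ use dominated convergence. Integrating along segments, as in \eqref{eq:secant}, shows that $\Psi$ maps the ball into $\mathcal Y$ and is continuously differentiable. With $f_0=F_0'$, its derivative at $0$ is
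\[
\mathcal L\delta(h)=\delta'(h)+\frac{\gamma}{\sigma^2f_0(h)}\E[\delta(Y);H>h].
\]

\emph{Step 2: $\mathcal L$ is Fredholm of index $2n$.} Let $\mathcal L_0\delta(h)=\delta'(h)+\gamma\delta(\kappa\bar h)/\bar h$, where $\bar h=\max\{h,1\}$. A solution of $\mathcal L_0\delta=f$ on $[1,\infty)$ extends uniquely to $[0,1]$ by integration. So without the restriction $\delta'(0)=0$, (L1) and (L2) show that $\mathcal L_0$ is onto $\mathcal Y$ with a kernel of dimension $1+2n$. On $\mathcal X$ its index is therefore $2n$. The image of the unit ball under $\mathcal L-\mathcal L_0$ is bounded and equicontinuous on bounded intervals, and uniformly $o(h^{\beta-1})$ by \eqref{eq:asym}. Hence $\mathcal L-\mathcal L_0$ is compact, and $\mathcal L$ is Fredholm with the same index.

\emph{Step 3: $\mathcal L$ is onto.} Its range is closed. A continuous linear functional on $\mathcal Y$ is given by a finite signed measure $\mu$ on $[0,\infty)$. Suppose that $\mu$ annihilates the range, and put
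\[
p(y)=f_0(y)\int_{[0,y]}\frac{\mathrm d\mu}{f_0},\qquad \hat p(\xi)=\int_0^\infty p(y)\cos(\xi y)\dd y .
\]
Since $\int_h^\infty(1+y)f_0(y)\dd y\le Cf_0(h)$ for $h\ge0$, the function $(1+y)p(y)$ is integrable and $\hat p$ is continuously differentiable. Let $\omega^2=\Var(Y|H)>0$. As $\beta>1$, the function $\delta(y)=\cos\xi y$ belongs to $\mathcal X$, and
\[
\sigma^2f_0(h)\mathcal L\delta(h)=\int_h^\infty f_0(y)\Big[\sigma^2\xi^2\cos\xi y-\xi y\sin\xi y+\gamma\ee^{-\omega^2\xi^2/2}\cos\kappa\xi y\Big]\dd y .
\]
By Fubini's theorem, $\int\mathcal L\delta\dd\mu=0$ reads
\[
\sigma^2\xi^2\hat p(\xi)+\xi\hat p'(\xi)+\gamma\ee^{-\omega^2\xi^2/2}\hat p(\kappa\xi)=0 .
\]
Put $Q(\xi)=\ee^{\sigma^2\xi^2/2}\hat p(\xi)$ and $k=(\omega^2+(\kappa^2-1)\sigma^2)/2>0$. Then
\begin{equation}\label{eq:Q}
\xi Q'(\xi)=-\gamma\ee^{-k\xi^2}Q(\kappa\xi),\qquad\text{and in particular }Q(0)=0 .
\end{equation}
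Suppose that $|Q(\xi)|\le C\ee^{r\xi^2}$ with $0\le r\le\sigma^2/2$, as is true for $r=\sigma^2/2$. Since $\kappa^2r-k\le r-\omega^2/2$, integrating \eqref{eq:Q} from $1$ gives the same bound with $(r-\omega^2/4)_+$ in place of $r$. After finitely many repetitions, $Q$ is bounded. It then has a finite limit, and for $\xi>0$
\[
Q(\xi)=Q(\infty)+\gamma\int_\xi^\infty\ee^{-kt^2}Q(\kappa t)\frac{\mathrm dt}t .
\]
If $Q(\infty)>0$, this identity shows that $Q$ cannot have a largest positive zero. So $Q$ is positive, and $Q\ge Q(\infty)$, on $(0,\infty)$, which contradicts $Q(0)=0$. The case $Q(\infty)<0$ is symmetric. So $Q(\infty)=0$, and for large $\xi$ the identity gives $\sup_{[\xi,\infty)}|Q|\le\frac12\sup_{[\xi,\infty)}|Q|$. Thus $Q$ vanishes on $[\xi,\infty)$, hence on $[\xi/\kappa,\infty)$, and by induction everywhere. It follows that $p=0$ and $\mu=0$.

So $\mathcal L$ is onto and its kernel has dimension $2n\ge2$. By the implicit function theorem, the zeros of $\Psi$ near $0$ form a manifold of dimension $2n$.

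\medskip
(ii) Suppose that $D\not\equiv0$ comes from an equilibrium with normal tails. Then $D=o(h^2)$ in both tails, and \eqref{eq:peak} holds after the reflection in Lemma~\ref{lem:sign}. We draw two consequences from \eqref{eq:peak} and Lemma~\ref{lem:conc}(ii).

First, $D$ has a zero in $[x,\kappa x]$ for every large peak $x$. Otherwise $z_{j+1}>\kappa x$, and taking $r_1=\kappa$ would give $M(x)\le o(1)M(x)$.

Second, $M$ decays at most polynomially. Fix $r>1$ with $\gamma(r^2-1)\le1$, and split the inner integral at $y=rx$. This gives $M(x)\le(1/2+o(1))M(x)+CM(rx)$, so $M(x)\le CM(rx)$ at large peaks. For any large $x$, take a peak $x'\ge x$ with $M(x')=M(x)$ to get $M(x)\le CM(rx')\le CM(rx)$. Iterating, $M(x)\ge x^{-C}$ for large $x$.

Take peaks $x_i\to\infty$ and put $d_i(r)=D(rx_i)/D(x_i)$. Then $d_i(1)=1$ and $|d_i(r)|\le r^2$ for $r\ge1$. By \eqref{eq:D} and \eqref{eq:secant},
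\[
d_i'(r)=-x_i\int_0^1\!\!\int d_i(y/x_i)\dd K_{tD,rx_i}(y)\dd t\qquad(r\ge1).
\]
Let $0<\eta<\kappa-1$. By Lemma~\ref{lem:conc}(i) and the polynomial lower bound on $|D(x_i)|$, the region $|y-\kappa rx_i|>\eta rx_i$ contributes $o(1)$. The remainder has total weight $(\gamma+o(1))/r$ and involves $d_i$ only on $[(\kappa-\eta)r,(\kappa+\eta)r]\subset[1,\infty)$. So the $d_i'$ are locally uniformly bounded, and a subsequence of the $d_i$ converges locally uniformly on $[1,\infty)$. As $\eta$ is arbitrary, the limit $d$ solves \eqref{eq:tail}. It satisfies $d(1)=1$ and $|d(r)|\le r^2$, and has a zero in $[1,\kappa]$. But $\chi<\chi^*$, so (L1) with $\beta=2$ gives $d(r)=r^{s_0}$, which has no zero. This is a contradiction.

\medskip
(iii) We have $y_\kappa<3\pi/(2\ell)$ and $1-\ee^{-2\ell}\le2\ell/(1+\ell)$. Hence
\[
\chi^*(\kappa)<\frac{2\ell}{1+\ell}\Big(2+\frac{3\pi}{2\ell}\Big)=\frac{4\ell+3\pi}{1+\ell}<3\pi .
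\]
Finally, $\chi\ge3\pi$ implies $\kappa>1$, so part (i) applies.\qed

\subsection{Proof of Proposition \ref{prop:link}}

Let $\Gamma(\sigma)=(\sigma^2-1)^2/(2\sigma^2-1)$, which has a positive derivative for $\sigma>1$. By \eqref{eq:WB},
\begin{equation}\label{eq:ratio}
\WF=\sigma_x^2\Big(1-\frac1{2\sigma^2}\Big),\qquad\frac{\BF}{\WF}=(1+\psi)^2\,\Gamma(\sigma),
\end{equation}
and the between-firm share is increasing in the latter ratio.

A rise in $\sigma_x$ raises $\sigma$. By \eqref{eq:sigma} it then raises $\lambda$, and hence $\psi$. A fall in $c_a$ raises $\sigma$, and it raises $\psi$ because \eqref{eq:sigma} gives
\[
\psi=\frac{c_l}{1+c_a}\cdot\frac{\sigma}{\sigma_x}\Big(\frac1{\sigma_\theta^2}-\frac1{\sigma^2-1}\Big).
\]
In both cases the two quantities in \eqref{eq:ratio} rise at positive rates, and so do $\Var(\ln W)$ and the share.

A rise in $\sigma_\theta$ or fall in $c_l$ affects \eqref{eq:WB} only by raising $\sigma$ at fixed $\sigma_x$ and $c_a$. The elasticities of $\WF$ and $\BF$ with respect to $\sigma$ are $2/(2\sigma^2-1)$ and $2\big((\sigma^2+1)/(\sigma^2-1)-\Delta\big)$. Therefore
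\[
\frac{\partial\ln(\BF/\WF)}{\partial\ln\sigma}=2(\Delta_1-\Delta),\qquad\frac{\partial\Var(\ln W)}{\partial\ln\sigma}=2\,\BF\,(\Delta_2-\Delta).
\]
Since $\Delta_1<\Delta_2$, the result follows.\qed

\subsection{Proof of Proposition \ref{prop:main}}

\emph{Sufficiency in (ii) and (iii).} Let $x=\sqrt{2\sigma^2-1}>1$. If $\WF\le1/2$, then $\lambda\le1/x$ by \eqref{eq:WB}. Since $(x^2+1)^2>x^2(x+1)$,
\[
\Delta<\frac\lambda{1-\lambda}\le\frac1{x-1}<\frac{(x^2+1)^2}{x^2(x^2-1)}=\Delta_1,
\]
and the link holds by Proposition~\ref{prop:link}. If $\WF+\BF\le1/2$, then $\sigma_x\sigma\le1$ by \eqref{eq:U}. Uniqueness follows from \eqref{eq:equiv} and Proposition~\ref{prop:unique}(i).

\emph{Part (i).} By Proposition~\ref{prop:unique}(ii), the equilibrium is normal and unique, and $\chi\le0$. So $\chi<2/5$ at all nearby primitives. By \eqref{eq:equiv} and \eqref{eq:U}, $\WF<1/2$, so the link holds.

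\emph{Necessity in (ii) and (iii).} Fix $(\WF,\BF)$. By \eqref{eq:WB}, a value of $\sigma$ determines
\[
\lambda^2=\frac{2\,\WF}{2\sigma^2-1},\qquad(1+\psi)^2=\frac{\BF}{\WF\;\Gamma(\sigma)} .
\]
The conditions $\sigma>1$, $\lambda<1$ and $\psi>0$ hold exactly for $\sigma\in(\underline\sigma,\overline\sigma)$, where $\underline\sigma^2=\max\{1,\WF+1/2\}$ and $\Gamma(\overline\sigma)=\BF/\WF$. This interval is nonempty by assumption. Every $\sigma$ in it, together with every $\alpha>0$, arises from a consistent economy, namely
\[
\sigma_x=\lambda\sigma,\qquad c_a=\frac1{\psi(1-\lambda)},\qquad c_l=\frac{1+1/c_a}\alpha,\qquad\frac1{\sigma_\theta^2}=\frac1{\sigma^2-1}+\frac{\alpha\lambda}{1-\lambda}.
\]

Suppose that $\WF>1/2$, so that $\underline\sigma>1$. As $\sigma\downarrow\underline\sigma$, $\lambda\to1$ and $\psi$ has a positive limit, so $\Delta\to\infty$. As $\sigma\uparrow\overline\sigma$, $\psi\to0$ and $\Delta\to0$. Hence some $\sigma$ has $\Delta=(\sigma^2+1)/(\sigma^2-1)\in(\Delta_1,\Delta_2)$, and the link fails there.

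Suppose that $\WF+\BF>1/2$. By \eqref{eq:U}, $\sigma_x\sigma>1$ for $\sigma$ close to $\overline\sigma$, and then $\kappa>1$. As $\kappa$ depends only on $\sigma$ and $\lambda$, a large enough $\alpha$ gives $\chi\ge3\pi$. By Proposition~\ref{prop:many}, that economy has a continuum of equilibria.\qed

\end{document}
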